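\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}

\title{Two-sided lifespan estimates for a weakly coupled system of semilinear wave equations with scattering damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the lifespan of small solutions to a weakly coupled system of wave equations with time-dependent damping and nonlinearities $|v|^p$, $|u|^q$. The upper bounds of Palmieri and Takamura are extended to all continuous damping coefficients with bounded primitive. Under a decay condition on the derivatives of the coefficients, we prove matching lower bounds in the subcritical and critical cases, and global existence in the supercritical case. This holds for $p,q>2$ if $n=2$, for all $p,q>1$ if $n=3$, and for $1<p,q<\frac{n+3}{n-1}$ if $n\ge4$, with no symmetry assumption. In particular, the single equation with the Strauss exponent has a solution up to time $\exp(c\ep^{-p(p-1)})$ in every dimension $n\geq2$. Even without damping, this bound was previously available only for $n\le8$ or for radial data.
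\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
u_{tt}-\Delta u+b_1(t)u_t=|v|^p, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+b_2(t)v_t=|u|^q, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\ep\,(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{equation}
with small $\ep>0$ and data supported in $B_R=\{|x|\le R\}$. After exchanging the equations if necessary, \emph{we always assume $p\ge q>1$}. Put
\[
\rho=\frac{n-1}{2},\qquad F=F(n,p,q)=\frac{p+2+q^{-1}}{pq-1}-\rho .
\]
Then $F=\max\{F(n,p,q),F(n,q,p)\}$. For $c>0$ define
\[
\mathcal T_c(\ep)=\begin{cases}
c\,\ep^{-1/F} & \text{if } F>0,\\
\exp\big(c\,\ep^{-q(pq-1)}\big) & \text{if } F=0,\ p>q,\\
\exp\big(c\,\ep^{-p(p-1)}\big) & \text{if } F=0,\ p=q,\\
\infty & \text{if } F<0.
\end{cases}
\]

We first review what is known for the single equation
\begin{equation}\label{single}
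u_{tt}-\Delta u+b(t)u_t=|u|^p,\qquad (u,u_t)(0)=\ep\,(u_0,u_1),
\end{equation}
which corresponds to $p=q$. The condition $F=0$ then says that $p$ is the Strauss exponent $p_0(n)$. Let $b=0$ and $n\ge4$. Global existence for $p_0(n)<p\le\frac{n+3}{n-1}$ is due to Georgiev, Lindblad and Sogge \cite{GLS}; see also Tataru \cite{Tat}. The sharp subcritical lower bound for the lifespan is due to Lai and Zhou \cite{LZ}. For $p=p_0(n)$, blow-up was proved in \cite{YZ,Zhou} and the upper bound $\mathcal T_C(\ep)$ in \cite{TW}. Lindblad and Sogge \cite{LS} proved the matching lower bound for $n\le8$, and for radial data. For general data and $n\ge9$ a weaker bound is given in \cite{Tat}. The sharp one is listed as open in \cite{WYu}, and we know of no later proof.

For nonnegative $b\in L^1$, upper bounds for \eqref{single} were found by Lai and Takamura \cite{LT} and by Wakasa and Yordanov \cite{WY}. Liu and Wang removed the sign condition \cite{LW2}. They also proved global existence for $n=3,4$ and the sharp critical lower bound for $n=4$ \cite{LW1}. Recent papers treat global existence for space-dependent damping when $n=3$ \cite{AMW}, and blow-up for certain coefficients with unbounded primitive \cite{NP}.

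For the undamped system, the curve $F=0$ was found by Del Santo, Georgiev and Mitidieri \cite{DGM}. Sharp lifespans are known for $n=2,3$ \cite{AKT,KT}, and asymptotically flat backgrounds with $n=3$ are treated in \cite{DFW}. For $n\ge4$ there are critical upper bounds \cite{KTW}, lower bounds for radial solutions in odd dimensions \cite{Kur}, and almost sharp subcritical lower bounds \cite{GTZ}. For \eqref{sys} itself, Palmieri and Takamura \cite{PT} proved that the lifespan is at most $\mathcal T_C(\ep)$ when $F\ge0$ and $0\le b_j\in\mathcal C\cap L^1$, with $b_j\in\mathcal C^1$ if $F=0$. They left lower bounds and global existence aside.

Our aim is to weaken the hypotheses of \cite{PT} and to turn its estimates into two-sided ones. We use the following conditions, for $j=1,2$:
\begin{gather}
b_j\in\mathcal C([0,\infty)),\qquad \sup_{t\ge0}\Big|\int_0^tb_j(s)\,ds\Big|<\infty, \tag{B1}\label{B1}\\
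b_j\in\mathcal C^1([0,\infty)),\qquad |b_j'(t)|\le\frac{C}{(1+t)^2\log(2+t)}. \tag{B2}\label{B2}
\end{gather}
Every continuous integrable function satisfies \eqref{B1}, and so does $\sin t$. Both conditions hold for the model coefficients $\mu(1+t)^{-\gamma}$ with $\gamma>1$ and $\mu\in\R$. They also hold for the nonintegrable coefficient $\frac{\sin\log(2+t)}{(2+t)\log(2+t)}$.

As for the methods, the upper bounds use the multiplier of \cite{LT}, the eigenfunctions of \cite{YZ,WY} and the slicing idea of \cite{AKT}. A monotonicity formula replaces the sign and integrability of $b_j$. The lower bounds rest on Proposition \ref{block}, an $L^\alpha$--$L^\beta$ estimate between regions where $t$ and $t-|x|$ have fixed dyadic sizes. For dual exponents it is a localized endpoint form of the weighted Strichartz estimate of \cite{GLS}, and its use of an energy on hyperboloids is in the spirit of \cite{Tat,LZ}. The main new point is to leave the line of duality. Taking $\beta$ slightly larger than $p+1$ gives a gain between different dyadic scales. The scales can then be summed in $\ell^p$ or $\ell^q$, as in the radial estimates of \cite{LS}, and this yields the exact power of $\ep$ in the critical case.

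Let $m_j(t)=\exp\int_0^tb_j(s)\,ds$. The first equation can be written as $(m_1u_t)_t-m_1\Delta u=m_1|v|^p$.

\begin{defn}
A \emph{weak solution} of \eqref{sys} on $[0,T)$ is a pair $u\in L^q_\loc([0,T)\times\R^n)$, $v\in L^p_\loc([0,T)\times\R^n)$, vanishing for $|x|>t+R$, such that
\begin{equation}\label{weak}
\iint u\,\big((m_1\phi_t)_t-m_1\Delta\phi\big)\,dx\,dt=\iint m_1|v|^p\phi\,dx\,dt+\ep\int\big(u_1\phi-u_0\phi_t\big)\big|_{t=0}\,dx
\end{equation}
for all $\phi\in\mathcal C_0^\infty([0,T)\times\R^n)$, and such that the analogous identity holds for $v$. It is an \emph{energy solution} if also $u,v\in\mathcal C([0,T),H^1)\cap\mathcal C^1([0,T),L^2)$. The \emph{lifespan} $T(\ep)$ is the supremum of the $T$ for which an energy solution exists.
\end{defn}

An integration by parts shows that these are the energy solutions of \cite{PT}, with the support condition imposed there.

\begin{thm}[Upper bounds]\label{upper}
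Let $n\ge1$ and $F\ge0$, and assume \eqref{B1}. Let $u_0,u_1,v_0,v_1\in L^1(\R^n)$ be nonnegative and supported in $B_R$, with $u_0+u_1\not\equiv0$. There are $C,\ep_0>0$ such that, for $0<\ep\le\ep_0$, a weak solution on $[0,T)$ can exist only if $T\le\mathcal T_C(\ep)$.
\end{thm}

\begin{thm}[Lower bounds and global existence]\label{lower}
Assume \eqref{B1}, \eqref{B2} and
\begin{equation}\label{range}
n=2,\ \ p,q>2;\qquad\text{or}\quad n=3,\ \ p,q>1;\qquad\text{or}\quad n\ge4,\ \ 1<p,q<\frac{n+3}{n-1}.
\end{equation}
Let $u_0,u_1,v_0,v_1\in\mathcal C_0^\infty(\R^n)$ be supported in $B_R$. There are $c,\ep_0>0$ and $\beta\in(p+1,\infty]$ such that, for $0<\ep\le\ep_0$, problem \eqref{sys} has an energy solution on $[0,\mathcal T_c(\ep))$. This solution belongs to $L^\infty_\loc([0,\mathcal T_c(\ep)),L^\beta)$ and is the only weak solution in that class.
\end{thm}

\begin{cor}\label{twosided}
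Under the hypotheses of Theorem \ref{lower}, suppose that the data are nonnegative and $u_0+u_1\not\equiv0$. Then, for small $\ep$,
\[
\mathcal T_c(\ep)\le T(\ep)\le\mathcal T_C(\ep).
\]
In particular, $T(\ep)=\infty$ if and only if $F<0$.
\end{cor}

\begin{cor}\label{strauss}
Let $n\ge2$ and $p=p_0(n)$. Let $b$ satisfy \eqref{B1} and \eqref{B2}, for example $b=0$. For all $u_0,u_1\in\mathcal C_0^\infty(\R^n)$ and small $\ep$, the lifespan of \eqref{single} is at least $\exp(c\ep^{-p(p-1)})$. If the data are nonnegative and not both zero, it is at most $\exp(C\ep^{-p(p-1)})$.
\end{cor}

\begin{rem}
Theorem \ref{upper} contains the subcritical and the critical theorem of \cite{PT}. To our knowledge, the lower bounds of Theorem \ref{lower} for nonradial data, $n\ge4$ and $p\ne q$ are new even when $b_1=b_2=0$.
\end{rem}

\begin{rem}
For $n=2$ the inequality $F\le0$ reads $p(q-2)\ge5+2/q$. Hence for $n=2,3$ the range \eqref{range} contains the whole critical curve and the whole supercritical region. For $n=2$ and $p=q\le2$ the lifespan can be shorter than $\mathcal T_c(\ep)$ (see \cite{Tak}), so some restriction is needed there. We prove no lower bound for $n\ge4$ and $p\ge\frac{n+3}{n-1}$. We also do not know whether \eqref{B2} can be replaced by $b_j\in L^1$, as it can for the results on \eqref{single} in \cite{LW1}.
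\end{rem}

Section \ref{s2} gives lower bounds for the nonlinear terms, and Section \ref{s3} deduces Theorem \ref{upper} from them. Section \ref{s4} contains the linear estimates. Theorem \ref{lower} and the corollaries are proved in Section \ref{s5}.

\subsection*{Notations}
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $\ep$, of the time and of all scale parameters. We write $f\sim g$ if $f\lesssim g\lesssim f$. The norm of $L^p(\R^n)$ is $\|\cdot\|_p$, and $\Box=\partial_t^2-\Delta$. A \emph{dyadic} number is an element of $\{1,2,4,\dots\}$.

\section{Multipliers and lower bounds for the nonlinear terms}\label{s2}

In this section and the next, the hypotheses of Theorem \ref{upper} are in force, and $(u,v)$ is a weak solution on $[0,T)$. Condition \eqref{B1} says that $m_j\sim1$.

\begin{lem}\label{ode}
Let $m\in\{m_1,m_2\}$ and $\lambda>0$. Let $y_1(\cdot,s)$ and $y_2(\cdot,s)$ solve $(my')'=\lambda^2my$, with $(y,y')=(1,0)$ and $(y,y')=(0,1)$ respectively at $t=s$. Then, uniformly in $\lambda$ and $t\ge s\ge0$,
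\[
y_1(t,s)\gtrsim e^{\lambda(t-s)},\qquad y_2(t,s)\gtrsim\min\{t-s,\lambda^{-1}\}\,e^{\lambda(t-s)}.
\]
\end{lem}

\begin{proof}
Both solutions are nonnegative and nondecreasing for $t\ge s$. Integrating the equation gives
\[
y_1\ge1,\qquad y_1'\gtrsim\lambda^2(t-s),\qquad y_2'\gtrsim1,\qquad y_2\gtrsim t-s.
\]
This proves the lemma for $t\le s_1:=s+1/\lambda$.

Let $(y,A)$ be $(y_1,1)$ or $(y_2,1/\lambda)$, and put $P=myy'$. Then $y(s_1)\gtrsim A$ and $P(s_1)\gtrsim\lambda A^2$. Moreover
\[
P'=m\big((y')^2+\lambda^2y^2\big)\ge2\lambda P .
\]
Hence, for $t\ge s_1$, we have $y(t)^2=y(s_1)^2+2\int_{s_1}^tP/m\gtrsim A^2e^{2\lambda(t-s_1)}$.
\end{proof}

Define the functionals
\[
U(t)=\ep\|u_0+u_1\|_1+\int_0^t(t-s)\|v(s)\|_p^p\,ds,\qquad
V(t)=\ep\|v_0+v_1\|_1+\int_0^t(t-s)\|u(s)\|_q^q\,ds .
\]
The next lemma plays the role of the Radon transform inequality in \cite{YZ,TW}.

\begin{lem}\label{nonlin}
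For almost every $t\in(1,T)$,
\[
\|u(t)\|_q^q\gtrsim t^{\rho(2-q)}\int_1^t\sigma^{-(\rho+1)q}U(\sigma)^q\,d\sigma,\qquad
\|v(t)\|_p^p\gtrsim t^{\rho(2-p)}\int_1^t\sigma^{-(\rho+1)p}V(\sigma)^p\,d\sigma .
\]
\end{lem}

\begin{proof}
By symmetry we treat only $u$. The function $\Phi(x)=\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\,dS_\omega$, with counting measure if $n=1$, satisfies
\[
\Delta\Phi=\Phi,\qquad 1\lesssim\Phi(x)\lesssim(1+|x|)^{-\rho}e^{|x|}.
\]
Put $y(t)=\int u(t,x)\Phi(\lambda x)\,dx$ and $G(t)=\int|v(t,x)|^p\Phi(\lambda x)\,dx$. The support condition allows us to take $\phi=\chi(t)\Phi(\lambda x)$ in \eqref{weak}. Thus $y$ is a weak solution of the initial value problem for $(m_1y')'=\lambda^2m_1y+m_1G$. Such a solution is unique, as one sees by solving the adjoint equation backwards. Therefore
\[
y(t)=\ep\int\big(y_1(t,0)u_0+y_2(t,0)u_1\big)\Phi(\lambda x)\,dx+\int_0^ty_2(t,s)G(s)\,ds
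\]
for almost every $t$. By continuity in $\lambda$, the exceptional set can be taken independent of $\lambda$.

Take $\lambda=1/\sigma$ with $1\le\sigma\le t$. For $s\le\sigma$, Lemma \ref{ode} gives $e^{-t/\sigma}y_2(t,s)\gtrsim\sigma-s$. Hence $U(\sigma)\lesssim e^{-t/\sigma}y(t)$.

On the support of $u$ put $z=t+R-|x|\ge0$. Since $t/\sigma\le(1+|x|/\sigma)(1+z/\sigma)$, we have
\[
e^{-t/\sigma}\Phi(x/\sigma)\lesssim(\sigma/t)^\rho e^{-z/(2\sigma)}.
\]
Let $H(z)=\int_{|x|=t+R-z}|u(t,x)|\,dS$, extended by zero for $z>t+R$. We obtain
\[
\sigma^{-\rho-1}U(\sigma)\lesssim t^{-\rho}\int_0^\infty H(\sigma z)e^{-z/2}\,dz .
\]
By Minkowski's inequality, the $L^q(d\sigma)$ norm of the last integral is at most
\[
\|H\|_{L^q}\int_0^\infty z^{-1/q}e^{-z/2}\,dz\lesssim\|H\|_{L^q}.
\]
Finally, H\"older's inequality on spheres gives $\|H\|_{L^q}^q\lesssim t^{2\rho(q-1)}\|u(t)\|_q^q$.
\end{proof}

\section{Upper bounds: Proof of Theorem \ref{upper}}\label{s3}

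\subsection{The iteration frame}

We may assume $\tau_*:=\log T>1$. For $0\le\tau<\tau_*$ set
\[
\mathcal U(\tau)=\int_1^{e^\tau}\sigma^{-(\rho+1)q}U(\sigma)^q\,d\sigma,\qquad
\mathcal V(\tau)=\int_1^{e^\tau}\sigma^{-(\rho+1)p}V(\sigma)^p\,d\sigma .
\]
These functions are nondecreasing and of class $\mathcal C^1$, and $\mathcal U(1)\gtrsim\ep^q$.

Let $0<\vartheta\le1$ and $\tau+\vartheta<\tau_*$. In the definition of $U(e^{\tau+\vartheta})$ keep only the part $s\ge e^\tau$ of the integral. Lemma \ref{nonlin} gives $U(e^{\tau+\vartheta})\gtrsim\vartheta^2e^{(2+2\rho-\rho p)\tau}\mathcal V(\tau)$, and similarly for $V$. Hence
\begin{equation}\label{frame}
\mathcal U'(\tau+\vartheta)\gtrsim\vartheta^{2q}e^{k_1\tau}\mathcal V(\tau)^q,\qquad
\mathcal V'(\tau+\vartheta)\gtrsim\vartheta^{2p}e^{k_2\tau}\mathcal U(\tau)^p,
\end{equation}
where
\[
k_1=1+q-\rho q(p-1),\qquad k_2=1+p-\rho p(q-1),\qquad k_1+qk_2=q(pq-1)F .
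\]
Integrating the second inequality in $\vartheta$ gives $\mathcal V(\tau+\vartheta/2)\gtrsim\vartheta^{2p+1}e^{k_2\tau}\mathcal U(\tau)^p$. Insert this in the first one, applied with $\tau+\vartheta/2$ and $\vartheta/2$. The result is
\begin{equation}\label{frame2}
\mathcal U'(\tau+\vartheta)\gtrsim\vartheta^{2pq+3q}\,e^{q(pq-1)F\tau}\,\mathcal U(\tau)^{pq}.
\end{equation}

\subsection{Iteration by slicing}

\begin{lem}\label{slice}
Let $P>1$ and $k,A,h_0>0$. Let $h\in\mathcal C^1([\tau_0,\tau_*))$ be nondecreasing, with $h(\tau_0)\ge h_0$. Suppose that $h'(\tau+\vartheta)\ge A\vartheta^kh(\tau)^P$ whenever $\tau\ge\tau_0$, $0<\vartheta\le1$ and $\tau+\vartheta<\tau_*$. Then
\[
\tau_*-\tau_0\le C_{P,k}\big(1+A^{-1}h_0^{1-P}\big).
\]
\end{lem}

\begin{proof}
For $j\ge0$ put
\[
\vartheta_j=(j+1)^{-2},\qquad d_j=A^{-1}\vartheta_j^{-k}(2^jh_0)^{1-P},\qquad \tau_{j+1}=\tau_j+\vartheta_j+d_j.
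\]
The limit $\tau_\infty$ of $\tau_j$ satisfies the stated bound. Suppose that $\tau_*>\tau_\infty$. If $h(\tau_j)\ge2^jh_0$, then $h'\ge2^jh_0/d_j$ on $[\tau_j+\vartheta_j,\tau_{j+1}]$, and so $h(\tau_{j+1})\ge2^{j+1}h_0$. By induction $h(\tau_\infty)=\infty$, a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\emph{Case $F>0$.} Define $\tau_0$ by $e^{F\tau_0}=1/\ep$, so that $\tau_0\ge1$ for small $\ep$. If $\tau_*>\tau_0$, then by \eqref{frame2} the lemma applies to $\mathcal U$ with $P=pq$, $h_0\sim\ep^q$ and $A\sim\ep^{-q(pq-1)}$. Thus $\tau_*\le\tau_0+C$, that is, $T\lesssim\ep^{-1/F}$.

\emph{Case $F=0$, $p>q$.} The same argument with $\tau_0=1$ and $A\sim1$ gives $\log T\lesssim\ep^{-q(pq-1)}$.

\emph{Case $F=0$, $p=q$.} Now $k_1=k_2=0$. By \eqref{frame}, the lemma applies to $\mathcal U+\mathcal V$ with $P=p$, $\tau_0=1$, $A\sim1$ and $h_0\sim\ep^p$. It gives $\log T\lesssim\ep^{-p(p-1)}$. \qed

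\section{Linear estimates on shells of the light cone}\label{s4}

\subsection{Definitions and classical estimates}

Let $n\ge2$, let $E$ be the forward fundamental solution of $\Box$, and let $\E f=E*f$. We consider functions supported in $\Gamma=\{t-|x|\ge1\}$, a class preserved by $\E$. For dyadic $N\le T$ put
\[
\Sigma_N(t)=\{x: N\le t-|x|<2N\},\qquad
[f]_{\beta,T,N}=(NT^{2\rho})^{-1/\beta}\operatorname*{ess\,sup}_{T\le t<2T}\|f(t)\|_{L^\beta(\Sigma_N(t))}.
\]
For $T\le t<2T$, the shells $\Sigma_N(t)$ with $N\le T$ cover the section of $\Gamma$, and $|\Sigma_N(t)|\lesssim NT^{2\rho}$. Sums over $M,N,S$ are always dyadic.

\begin{defn}
If $n\le3$, the only \emph{admissible} pair is $(\alpha,\beta)=(\infty,\infty)$. If $n\ge4$, a pair $(\alpha,\beta)$ is \emph{admissible} when
\[
\frac1\beta\le\frac1\alpha\le1-\frac1\beta,\qquad \frac n\beta-\frac1\alpha>\rho-1 .
\]
We write $\delta=1/\alpha-1/\beta$.
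\end{defn}

These conditions imply $0\le\delta<2/(n+1)$. In particular $\rho\delta<1$ and $n\delta<2$.

We use two classical facts. The first is the estimate
\begin{equation}\label{SP}
\Big\|\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\,g\Big\|_\beta\lesssim t^{1-n\delta}\|g\|_\alpha,\qquad t>0,
\end{equation}
for admissible pairs. For $n\le3$ it follows from the positivity of $E$. For $n\ge4$ it holds, by Strichartz \cite{Str} and Peral \cite{Per}, whenever $(1/\alpha,1/\beta)$ lies in the closed triangle with vertices
\[
\big(\tfrac12+\tfrac1{n+1},\tfrac12-\tfrac1{n+1}\big),\qquad
\big(\tfrac12-\tfrac1{n-1},\tfrac12-\tfrac1{n-1}\big),\qquad
\big(\tfrac12+\tfrac1{n-1},\tfrac12+\tfrac1{n-1}\big).
\]
This triangle contains the points given by all admissible pairs.

The second fact is that a solution of $\Box w=0$ with $\mathcal C_0^\infty$ data satisfies
\begin{equation}\label{decay}
|w(t,x)|\lesssim(1+t)^{-\rho}\big(1+|t-|x||\big)^{-\rho},\qquad t\ge0;
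\end{equation}
see \cite[Section 6.2]{Hor}.

Fix $\varphi\in\mathcal C_0^\infty(\{|x|<t<1\})$ with integral $1$. Put $\varphi_h=h^{-n-1}\varphi(\cdot/h)$ and $E_h=E*\varphi_h$. The function $E_1$ is smooth, is supported in $\{|x|\le t\}$, and is a free wave for $t\ge1$. Since $E$ is homogeneous of degree $-2\rho$, \eqref{decay} and scaling give
\begin{equation}\label{kernel}
|E_h(t,x)|\lesssim(h+t)^{-\rho}(h+t-|x|)^{-\rho}\,\mathbf 1_{\{|x|\le t\}} .
\end{equation}

\subsection{A weighted energy estimate}

\begin{lem}\label{energy}
Let $n\ge4$, let $M>0$, and let $I\subset(0,t_*)$ be an interval. Put
\[
\Lambda'=\min\{\sup I,\ t_*-\inf I+M\},\qquad \Omega'=\{t\in I,\ 0<t-|x|<2M\}.
\]
If $f\in\mathcal C_0^\infty$ is supported in $\Omega'$ and $w=E*f$, then
\[
\sup_{t\le t_*}\int(t-|x|)\,|\nabla_{t,x}w(t,x)|^2\,dx\lesssim\Lambda'M\,\|f\|_{L^2(\R^{1+n})}^2 .
\]
\end{lem}

\begin{proof}
Let $r=|x|$, $\psi=r^\rho w$ and $\partial_\pm=\partial_t\pm\partial_r$. Let $\mathcal A=\rho(\rho-1)-\Delta_{\mathbb S^{n-1}}$, which is strictly positive because $\rho>1$. Then
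\[
\partial_+\partial_-\psi+r^{-2}\mathcal A\psi=r^\rho f.
\]
Using the norm and scalar product of $L^2(\mathbb S^{n-1})$, set $e_\pm=\|\partial_\pm\psi\|^2$ and $e_0=r^{-2}\langle\mathcal A\psi,\psi\rangle$.

Let $g=g(t+r)$. Pairing the equation with $2(t-r)\partial_-\psi+2g\,\partial_+\psi$ gives
\begin{equation}\label{identity}
\partial_+P+\partial_-Q+2\Big(\frac{g-(t-r)}{r}-1-g'\Big)e_0
=2\big\langle r^\rho f,\ (t-r)\partial_-\psi+g\,\partial_+\psi\big\rangle,
\end{equation}
where $P=(t-r)e_-+ge_0$ and $Q=ge_++(t-r)e_0$.

Choose $g=t+r$ if $\Lambda'=\sup I$, and $g=2t_*-t-r$ otherwise. The large bracket in \eqref{identity} equals $0$ in the first case and $2(t_*-t)/r\ge0$ in the second. In both cases $g\ge t-r\ge0$ for $0\le r\le t\le t_*$. Also $g\le2\Lambda'$ on $\Omega'$, and $|I|\le\Lambda'$.

Let $J$ be the integral, with respect to $dr\,dt$, of the absolute value of the right side of \eqref{identity}. Integrate \eqref{identity} over $\{r>0,\ 0<t-r<z,\ t<t'\}$, where $t'\le t_*$. There is no boundary term at $r=t$, where $\psi$ vanishes to infinite order. There is none at $r=0$ either, since $e_\pm,e_0=O(r^{2\rho-2})$. Taking first $z=t'$, and then $t'=t_*$, we obtain
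\[
\int_0^{t'}(P+Q)(t',r)\,dr\le J\quad(t'\le t_*),\qquad
2\int_z^{t_*}Q(t,t-z)\,dt\le J\quad(0<z<t_*).
\]
The first bound gives $\iint_{\Omega'}(t-r)^2e_-\,dr\,dt\le2M\Lambda'J$. The second, integrated over $z<2M$, gives $\iint_{\Omega'}g^2e_+\,dr\,dt\le2M\Lambda'J$. By the Cauchy--Schwarz inequality, $J\lesssim\|f\|_{L^2}(M\Lambda'J)^{1/2}$. Hence $J\lesssim M\Lambda'\|f\|_{L^2}^2$.

It remains to note that $r^{2\rho}\|\nabla_{t,x}w\|^2\lesssim e_++e_-+e_0$ and $(t-r)(e_++e_-+e_0)\le P+Q$.
\end{proof}

\subsection{The estimate between two shells}

\begin{prop}\label{block}
Let $(\alpha,\beta)$ be admissible and let $f$ be supported in $\Gamma$. For all dyadic $N\le T$,
\[
T^\rho[\E f]_{\beta,T,N}\lesssim\sum_{S\le T}\min\Big\{\Big(\frac SN\Big)^{\rho},\Big(\frac SN\Big)^{\rho\delta}\Big\}\,S^{\rho+1}\sum_{M\le\min\{N,S\}}M\,[f]_{\alpha,S,M}.
\]
\end{prop}

\begin{proof}
Fix $t\in[T,2T)$. A point $(s,y)$ can influence $(t,x)$ only if
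\[
d:=t-s-|x-y|\ge0,
\]
and then $s-|y|\le t-|x|$. By the triangle inequality, we may therefore assume that $f$ is supported in $\{S\le s<2S,\ y\in\Sigma_M(s)\}$ for one pair $S\le T$, $M\le\min\{N,S\}$. Write $[f]=[f]_{\alpha,S,M}$. We equip $\Sigma_N(t)$ with the measure $(NT^{2\rho})^{-1}dx$, whose total mass is bounded, and estimate the $L^\beta$ norm of $\E f(t)$ for this measure.

\smallskip
\emph{Step 1: $S\le N/8$.} For $x\in\Sigma_N(t)$ we have $d\ge N-4S\ge N/2$ and $t-s\ge3t/4$. Inside the cone, $E$ is a constant multiple (possibly zero) of $(t^2-|x|^2)^{-\rho}$. Hence
\[
|\E f(t,x)|\lesssim(TN)^{-\rho}\|f\|_{L^1}\lesssim(TN)^{-\rho}S^{2\rho+1}M[f],
\]
as required. From now on $S>N/8$, and the bound to be proved is
\begin{equation}\label{goal}
SM\,(S/T)^\rho\,(S/N)^{\rho\delta}\,[f].
\end{equation}

\emph{Step 2: the part $t-s\le N/4$.} This part contributes only if $S\sim T$ and $M\sim N$, because $s-|y|\ge t-|x|-2(t-s)\ge N/2$. By \eqref{SP} and $n\delta<2$, its contribution is at most a constant times
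\[
(NT^{2\rho})^\delta N^{2-n\delta}[f]=NT\,(T/N)^{2\rho\delta-1}[f].
\]
Since $\rho\delta<1$, this is bounded by a constant times \eqref{goal}.

\smallskip
\emph{Step 3: reduction to one time interval.} Split the remaining times into the intervals
\[
I=\{s\in[S,2S): D<t-s\le2D\},\qquad D=2^kN/4,\quad k\ge0.
\]
If $I\neq\emptyset$, then $T\sim S+D$ and $|I|\le\Lambda:=\min\{S,D\}\sim SD/T$. Equip $\Omega=\{s\in I,\ y\in\Sigma_M(s)\}$ with the measure $(\Lambda MS^{2\rho})^{-1}dy\,ds$. Then $\|f\|_{L^\alpha(\Omega)}\le[f]$. Operator norms below are taken from $\Omega$ to $\Sigma_N(t)$, with these normalized measures. Put
\[
A=\Lambda M\Big(\frac ST\Big)^\rho,\qquad Z=\Big(\frac{ST}{ND}\Big)^\rho .
\]
We claim that
\begin{equation}\label{claim}
\|f\mapsto\E f(t)\|_{L^\alpha\to L^\beta}\lesssim AZ^\delta .
\end{equation}
This suffices. Indeed $AZ^\delta\sim SM(S/T)^\rho(S/N)^{\rho\delta}(D/T)^{1-\rho\delta}$, and the last factor is summable over $D\le2T$.

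Let $K_hf=(E_h*f)(t)$. By \eqref{kernel}, the kernel of $K_h$ with respect to Lebesgue measure is $O\big(D^{-\rho}(h+d)^{-\rho}\mathbf 1_{\{d\ge0\}}\big)$. In particular
\begin{equation}\label{oneinf}
\|K_h\|_{L^1\to L^\infty}\lesssim(Dh)^{-\rho}\Lambda MS^{2\rho}=(N/h)^\rho AZ .
\end{equation}

\emph{Step 4: $L^\infty$ bounds.} Fix $x\in\Sigma_N(t)\setminus\{0\}$ and use the variables
\[
z=s-|y|\in[M,2M),\qquad\xi=|y|+|x-y|\ge|x|,\qquad\zeta=\frac{|y|-|x-y|}{|x|}\in[-1,1].
\]
Then $d=t-z-\xi$. The pair $(\xi,\zeta)$ consists of prolate spheroidal coordinates with foci $0$ and $x$. After integration over the rotations about the axis, the volume element is
\[
dy\,ds=c_n\,|y|\,|x-y|\,(\xi^2-|x|^2)^{\rho-1}(1-\zeta^2)^{\rho-1}\,d\xi\,d\zeta\,dz .
\]
On $\Omega\cap\{d\ge0\}$ we have $\xi\le t$ and
\[
|y|\,|x-y|\le4SD,\qquad\xi^2-|x|^2\lesssim TN,\qquad1-\zeta^2\lesssim SD/T^2 .
\]
If $|x|\ge t/2$, the last bound follows from $|x|^2(1-\zeta^2)\le\xi^2-|x|^2\zeta^2=4|y||x-y|$. If $|x|<t/2$, it is trivial, since then $N\sim S\sim D\sim T$. Consequently the integration in $\zeta$ gives a factor $O((SD/T^2)^\rho)$.

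For $n\ge3$ and any function $\chi\ge0$ it follows that
\begin{equation}\label{geom}
\iint_{\Omega\cap\{d\ge0\}}D^{-\rho}\chi(d)\,dy\,ds\lesssim D^{-\rho}MSD\,(TN)^{\rho-1}\Big(\frac{SD}{T^2}\Big)^\rho\int_0^\infty\chi\ \sim\ AN^{\rho-1}\int_0^\infty\chi .
\end{equation}
For $n\ge4$ we take $\chi(d)=(h+d)^{-\rho}$ and find
\begin{equation}\label{infinf}
\|K_h\|_{L^\infty\to L^\infty}\lesssim(N/h)^{\rho-1}A .
\end{equation}

For $n=3$, Huygens' principle shows that the kernel vanishes for $d>2h$. We take $\chi=h^{-1}\mathbf 1_{[0,2h]}$ in \eqref{geom} and let $h\to0$. This proves \eqref{claim}.

For $n=2$ we use directly $0\le E(t-s,x-y)\lesssim(Dd)^{-1/2}$. We have $|y||x-y|(\xi+|x|)^{-1/2}\lesssim SDT^{-1/2}$. This is clear if $|x|\ge t/2$, and otherwise the left side is at most $\xi^{3/2}\lesssim T^{3/2}\sim SDT^{-1/2}$. Moreover $\int_{|x|}^{t-z}(\xi-|x|)^{-1/2}(t-z-\xi)^{-1/2}d\xi=\pi$. The integral of the kernel over $\Omega$ is therefore at most a constant times
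\[
D^{-1/2}\cdot M\cdot SDT^{-1/2}\cdot(SD/T^2)^{1/2}\sim A .
\]
This proves \eqref{claim} for $n=2$. In the remaining steps $n\ge4$.

\smallskip
\emph{Step 5: $L^2$ bounds.} Let $h_j=2^{-j}N/8$. Put $\Pi_0=K_{h_0}$ and $\Pi_j=K_{h_j}-K_{h_{j-1}}$ for $j\ge1$. We show that
\begin{equation}\label{twotwo}
\|\Pi_j\|_{L^2\to L^2}\lesssim2^{-j}A\qquad(j\ge0).
\end{equation}

Let $f$ be smooth and supported in the interior of $\Omega$, let $w=\E f$, and let $h\le N/8$. For $x\in\Sigma_N(t)$, the value $K_hf(x)=(w*\varphi_h)(t,x)$ involves only points $(t',x')$ with $t'\le t$ and $t'-|x'|\ge N/2$. By the fundamental theorem of calculus and Minkowski's inequality,
\[
\|K_hf-w(t)\|_{L^2(\Sigma_N(t),dx)}\lesssim h\sup_{t'\le t}\|\nabla_{t,x}w(t')\|_{L^2(\{t'-|x'|\ge N/2\},dx')}.
\]
Apply Lemma \ref{energy} with $t_*=t$. Since $M\le N\le4D$, we have $\Lambda'\lesssim\Lambda$. So the right side is $O\big(hN^{-1/2}(\Lambda M)^{1/2}\|f\|_{L^2(dy\,ds)}\big)$. In the normalized measures this reads
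\[
\|K_hf-w(t)\|_{L^2}\lesssim(h/N)\,A\,\|f\|_{L^2}.
\]
By density we get \eqref{twotwo} for $j\ge1$, and also $\sum_j\Pi_jf=\E f(t)$ for $f\in L^2(\Omega)$.

For $j=0$, fix $(s,y)\in\Omega$. We claim that the set $\{x\in\Sigma_N(t):d\ge0\}$ has normalized measure $O(Z^{-1})$. If $N>S/4$, then $S\sim N$ and $T\sim D$, so $Z\sim1$ and there is nothing to prove. If $N\le S/4$, then $|x|\ge T/2$ and $|y|\ge S/2$. The angle $\theta$ between $x$ and $y$ satisfies
\[
2|x||y|(1-\cos\theta)\le(t-s)^2-(|x|-|y|)^2\le2N\cdot4D .
\]
Hence $\theta^{n-1}\lesssim Z^{-1}$, which proves the claim. With \eqref{oneinf} it gives $\|\Pi_0\|_{L^1\to L^1}\lesssim A$. Interpolation with \eqref{infinf} gives \eqref{twotwo} for $j=0$.

\smallskip
\emph{Step 6: interpolation.} Put $\eta=1-1/\alpha-1/\beta\ge0$. The numbers $\delta$, $2/\beta$, $\eta$ have sum $1$, and
\[
(1/\alpha,1/\beta)=\delta\,(1,0)+\tfrac2\beta\,(\tfrac12,\tfrac12)+\eta\,(0,0).
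\]
Apply the Riesz--Thorin theorem twice to \eqref{oneinf}, \eqref{twotwo} and \eqref{infinf}. We get
\[
\|\Pi_j\|_{L^\alpha\to L^\beta}\lesssim AZ^\delta\,2^{j(\rho\delta-2/\beta+(\rho-1)\eta)}=AZ^\delta\,2^{j(\rho-1+1/\alpha-n/\beta)} .
\]
The last exponent is negative by admissibility. Summing over $j$ proves \eqref{claim} for bounded $f$. The general case follows by density and \eqref{SP}.
\end{proof}

\subsection{Summation over the shells}

For $1\le a<\infty$ and $\nu\ge0$ define
\[
\|f\|_{T;\beta,a,\nu}=T^\rho\Big(\sum_{N\le T}\big(N^{1/a-\nu}[f]_{\beta,T,N}\big)^a\Big)^{1/a}.
\]

\begin{cor}\label{sum}
Let $(\alpha,\beta)$ be admissible and let $\nu,\nu'\ge0$. Assume $1/a<\rho$ and $\gamma:=1/a-\nu+\nu'>\rho\delta$. Then
\[
\|\E f\|_{T;\beta,a,\nu}\lesssim\Big(\sum_{S\le T}\big(S^{1+\gamma}\|f\|_{S;\alpha,1,\nu'}\big)^a\Big)^{1/a}.
\]
\end{cor}

\begin{proof}
We have $S^\rho\sum_{M\le\min\{N,S\}}M[f]_{\alpha,S,M}\le\min\{N,S\}^{\nu'}\|f\|_{S;\alpha,1,\nu'}$. So Proposition \ref{block} gives
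\[
T^\rho N^{1/a-\nu}[\E f]_{\beta,T,N}\lesssim\sum_{S\le T}k(S/N)\,S^{1+\gamma}\|f\|_{S;\alpha,1,\nu'},
\]
where $k(z)=z^{\rho-1/a+\nu}$ for $z\le1$ and $k(z)=z^{\rho\delta-\gamma}$ for $z\ge1$. Since $\sum_{i\in\mathbb Z}k(2^i)<\infty$, Young's inequality for sequences completes the proof.
\end{proof}

\section{Lower bounds: Proof of Theorem \ref{lower}}\label{s5}

\subsection{Reduction to integral equations}

By \eqref{B2}, $b_j(t)$ has a limit as $t\to\infty$, and by \eqref{B1} this limit is $0$. Integrating \eqref{B2} gives $|b_j(t)|\lesssim(1+t)^{-1}/\log(2+t)$.

The functions $\tilde u=m_1^{1/2}u$ and $\tilde v=m_2^{1/2}v$ satisfy
\[
\Box\tilde u=W_1\tilde u+c_1|\tilde v|^p,\qquad\Box\tilde v=W_2\tilde v+c_2|\tilde u|^q .
\]
Here $W_j=b_j'/2+b_j^2/4$, and the coefficients $c_1=m_1^{1/2}m_2^{-p/2}$, $c_2=m_2^{1/2}m_1^{-q/2}$ are bounded. Shift time so that the data are given at $t_0=R+1$, and extend all functions by zero for $t<t_0$. The supports then lie in $\Gamma$, and $|W_j(t)|\lesssim t^{-2}/\log(2t)$.

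By uniqueness for the linear wave equation, the weak formulation is equivalent to
\begin{equation}\label{inteq}
\tilde u=\ep u^0+\E\big(W_1\tilde u+c_1|\tilde v|^p\big),\qquad\tilde v=\ep v^0+\E\big(W_2\tilde v+c_2|\tilde u|^q\big).
\end{equation}
For $t\ge t_0$, the functions $u^0,v^0$ are free waves with $\mathcal C_0^\infty$ data independent of $\ep$.

\subsection{Choice of the exponents}

If $n\le3$, take $\beta=\infty$. If $n\ge4$, take
\[
p+1<\beta<\frac{2(n-p)}{n-3},
\]
which is possible exactly when $p<\frac{n+3}{n-1}$. In both cases the pairs $(\beta/p,\beta)$, $(\beta/q,\beta)$ and $(\beta,\beta)$ are admissible. Also $1/p\le1/q<\rho$ by \eqref{range}.

Put
\[
\nu_0=\frac{2(p-q)}{pq(p+1)(pq-1)},\qquad\nu_1=\frac{\max\{-F,0\}}{p+1},\qquad\nu_2=\nu_0+\nu_1,
\]
and
\[
\gamma_1=\frac1q-\nu_1+p\nu_2,\qquad\gamma_2=\frac1p-\nu_2+q\nu_1 .
\]
Let $\rho_c=\rho+F=\frac{p+2+1/q}{pq-1}$. A direct computation gives
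\[
\frac1q+p\nu_0=\rho_c\,\frac{p-1}{p+1}.
\]
Since $(1+1/q)(p+1)\ge\rho_c(pq-1)$, this implies
\[
\frac1p-\nu_0=\frac1p\Big(1+\frac1q-\rho_c\frac{p-1}{p+1}\Big)\ge\rho_c\,\frac{q-1}{p+1}.
\]
As $\rho_c+(p+1)\nu_1\ge\rho$ and $\beta>p+1$, we conclude that
\begin{equation}\label{gam}
\gamma_1\ge\rho\,\frac{p-1}{p+1}>\rho\,\frac{p-1}{\beta},\qquad
\gamma_2\ge\rho\,\frac{q-1}{p+1}>\rho\,\frac{q-1}{\beta}.
\end{equation}

Next, let $\kappa_1=1+\gamma_1-\rho(p-1)$ and $\kappa_2=1+\gamma_2-\rho(q-1)$. Put
\[
\omega=\frac pq-1+p^2\nu_0=\rho_c\,\frac{p(p-1)}{p+1}-1,\qquad F'=F+\nu_1 .
\]
Then
\begin{equation}\label{kap}
\kappa_1=(p-1)F'-\omega,\qquad\kappa_2=(q-1)F'+\frac\omega p,\qquad\kappa_1+p\kappa_2=(pq-1)F' .
\end{equation}
Note that $\omega>0$ if $p>q$, and $\omega=0$ if $p=q$. Also $F'=F$ if $F\ge0$, and $F'<0$ if $F<0$.

\subsection{The iteration frame}

We measure $\tilde u$ and $\tilde v$ respectively by
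\[
X_T(w)=\|w\|_{T;\beta,q,\nu_1},\qquad Y_T(w)=\|w\|_{T;\beta,p,\nu_2}.
\]
By \eqref{decay} and $1/q<\rho$, both $X_T(u^0)$ and $Y_T(v^0)$ are bounded uniformly in $T$.

H\"older's inequality, first in $x$ and then in $N$, gives
\[
\big\||w|^p-|\bar w|^p\big\|_{S;\beta/p,1,p\nu_2}\lesssim S^{-\rho(p-1)}\big(Y_S(w)+Y_S(\bar w)\big)^{p-1}Y_S(w-\bar w),
\]
and similarly for the power $q$. By \eqref{gam}, Corollary \ref{sum} applies and yields
\begin{align}
X_T\big(\E(c_1|w|^p-c_1|\bar w|^p)\big)^q&\lesssim\sum_{S\le T}\Big(S^{\kappa_1}\big(Y_S(w)+Y_S(\bar w)\big)^{p-1}Y_S(w-\bar w)\Big)^q,\label{N1}\\
Y_T\big(\E(c_2|w|^q-c_2|\bar w|^q)\big)^p&\lesssim\sum_{S\le T}\Big(S^{\kappa_2}\big(X_S(w)+X_S(\bar w)\big)^{q-1}X_S(w-\bar w)\Big)^p.\label{N2}
\end{align}

The potentials are handled by the next lemma.

\begin{lem}\label{pot}
Let $f\in L^\infty_\loc(\R,L^\beta)$ be supported in $\Gamma$. The equation $w=f+\E(W_jw)$ has a unique solution $w=\mathcal R_jf$ in the same class. Uniformly in $T$,
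\[
X_T(\mathcal R_1f)\lesssim\max_{S\le T}X_S(f),\qquad Y_T(\mathcal R_2f)\lesssim\max_{S\le T}Y_S(f).
\]
\end{lem}

\begin{proof}
We treat $j=1$; the other case is identical. By \eqref{SP} with $\alpha=\beta$, the equation is of Volterra type, and its Neumann series converges on bounded time intervals. For fixed $T$, the norm $\max_{S\le T}X_S$ is equivalent to the $L^\infty_tL^\beta_x$ norm on $\{t<2T\}$. This gives existence, uniqueness, and the estimate with a constant depending on $T$.

H\"older's inequality in $N$ gives $\|w\|_{S;\beta,1,\nu_1}\lesssim S^{1-1/q}X_S(w)$. Apply Corollary \ref{sum} with $\alpha=\beta$, $a=q$ and $\nu=\nu'=\nu_1$. We obtain
\[
X_T(w)\le X_T(f)+C\Big(\sum_{S\le T}(\log2S)^{-q}X_S(w)^q\Big)^{1/q}.
\]
The dyadic series $\sum_S(\log2S)^{-q}$ converges. Fix $S_0$ such that $C^q\sum_{S>S_0}(\log2S)^{-q}\le2^{-q}$. The terms with $S\le S_0$ are controlled by the first paragraph. The other terms contribute at most $\frac12\max_{S\le T}X_S(w)$, which is finite and is absorbed after taking the maximum over dyadic times up to $T$.
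\end{proof}

\subsection{Iteration argument}

Let $T$ be dyadic or infinite. We work in the Banach space of functions on $\Gamma\cap\{t_0\le t<2T\}$ with norm $\|w\|=\sup_{S\le T}X_S(w)$. Define
\[
\mathcal Gw=\mathcal R_2\big(\ep v^0+\E(c_2|w|^q)\big),\qquad
\mathcal Fw=\mathcal R_1\big(\ep u^0+\E(c_1|\mathcal Gw|^p)\big).
\]
If $w=\mathcal Fw$, then $(w,\mathcal Gw)$ solves \eqref{inteq}.

Fix $K$, independent of $T$, with $\|\mathcal R_1u^0\|\le K/2$. Let $\|w\|,\|\bar w\|\le K\ep$. By \eqref{N2} and Lemma \ref{pot},
\[
Y_S(\mathcal Gw)\lesssim y_S,\qquad Y_S(\mathcal Gw-\mathcal G\bar w)\lesssim\frac{y_S}{\ep}\|w-\bar w\|,\qquad
y_S:=\ep+\ep^q\Big(\sum_{S'\le S}S'^{\,p\kappa_2}\Big)^{1/p}.
\]
Then \eqref{N1} and Lemma \ref{pot} give
\[
\|\mathcal Fw\|\le K\ep/2+C\Theta^{1/q}\ep,\qquad\|\mathcal Fw-\mathcal F\bar w\|\le C\Theta^{1/q}\|w-\bar w\|,
\]
where
\[
\Theta=\ep^{q(p-1)}\sum_{S\le T}S^{q\kappa_1}+\ep^{q(pq-1)}\sum_{S\le T}S^{q\kappa_1}\Big(\sum_{S'\le S}S'^{\,p\kappa_2}\Big)^q .
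\]
So $\mathcal F$ is a contraction of the ball $\|w\|\le K\ep$ as soon as $\Theta$ is below a fixed constant. We estimate $\Theta$ by means of \eqref{kap}.

\smallskip
\emph{Case $F>0$.} Here $\kappa_1\le(p-1)F$, $\kappa_2>0$ and $\kappa_1+p\kappa_2=(pq-1)F$. Hence
\[
\Theta\lesssim(\ep T^F)^{q(p-1)}+(\ep T^F)^{q(pq-1)}.
\]

\emph{Case $F=0$, $p>q$.} Here $\kappa_1=-p\kappa_2<0$. Hence
\[
\Theta\lesssim\ep^{q(p-1)}+\ep^{q(pq-1)}\log2T.
\]

\emph{Case $F=0$, $p=q$.} Here $\kappa_1=\kappa_2=0$. Hence
\[
\Theta\lesssim\ep^{p(p-1)}\log2T+\big(\ep^{p(p-1)}\log2T\big)^{p+1}.
\]

\emph{Case $F<0$.} Here $\kappa_1+p\max\{\kappa_2,0\}<0$, and the inner sum is $O(S^{p\max\{\kappa_2,0\}}\log2S)$. Both series converge for $T=\infty$, and $\Theta\lesssim\ep^{q(p-1)}$.

\smallskip
In the first three cases, let $T$ be the least dyadic number with $2T\ge t_0+\mathcal T_c(\ep)$. In the last case, let $T=\infty$. Then $\Theta$ is as small as we wish if first $c$ and then $\ep_0$ are chosen small. We obtain a weak solution of \eqref{sys} on $[0,\mathcal T_c(\ep))$ that is locally bounded in time with values in $L^\beta$.

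\subsection{Conclusion of the proof}

It remains to prove uniqueness and energy regularity. Consider two solutions of \eqref{inteq}, possibly with different free terms, that are bounded in $L^\beta$ on a bounded time interval. Let $e(t)$ be the $L^\beta$ norm of their difference, and let $e_0$ be the $L^\infty_tL^\beta_x$ norm of the difference of the free terms. By \eqref{SP} for our three admissible pairs,
\[
e(t)\le e_0+C\int_{t_0}^t(t-s)^{-\theta}e(s)\,ds
\]
for some $\theta<1$. Gronwall's lemma for integrable kernels gives $e\le C'e_0$. Taking $e_0=0$ proves uniqueness.

Let $n\ge4$. Apply the same inequality to the solution and its translate by a vector $h\in\R^n$. Then $e_0\lesssim|h|$, so $\tilde u$ and $\tilde v$ are locally bounded in time with values in $W^{1,\beta}$. By \eqref{range},
\[
\frac1\beta-\frac1{2p}<\frac{p-1}{2p(p+1)}<\frac1n .
\]
Sobolev's inequality and the compactness of the supports show that $\tilde u,\tilde v$ are locally bounded in time with values in $L^{2p}$. For $n\le3$ this is immediate from $\beta=\infty$. Thus $\Box\tilde u$ and $\Box\tilde v$ are locally bounded in time with values in $L^2$. The energy inequality shows that $(u,v)$ is an energy solution. \qed

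\subsection{Proof of Corollaries \ref{twosided} and \ref{strauss}}

Corollary \ref{twosided} is the combination of Theorems \ref{upper} and \ref{lower}.

For Corollary \ref{strauss}, take $q=p=p_0(n)$, $b_1=b_2=b$ and $(v_0,v_1)=(u_0,u_1)$. Condition \eqref{range} holds, since $p_0(2)>2$ and $p_0(n)<\frac{n+3}{n-1}$. If $(u,v)$ is the solution given by Theorem \ref{lower}, then $(v,u)$ is a solution in the same class. By uniqueness $u=v$, so $u$ solves \eqref{single}. Conversely, a solution $u$ of \eqref{single} gives the solution $(u,u)$ of \eqref{sys}, to which Theorem \ref{upper} applies. \qed

\end{document}
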